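\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,left=3.3cm,right=3.3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}
\newcommand{\statementname}{}
\newtheorem*{namedstatement}{\statementname}
\newenvironment{announced}[1]{\renewcommand{\statementname}{#1}\begin{namedstatement}}{\end{namedstatement}}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{remarks}{Remarks}
\newtheorem{step}{Step}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
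\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cM}{\mathcal M}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}

\title{Stable Lie rings are virtually soluble or interpret a field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two theorems are proved, with no hypothesis on rank or characteristic.
(1)~A stable Lie ring either has a soluble ideal of finite index or interprets an infinite field (Theorem~\ref{t:field}).
(2)~An infinite, $\aleph_0$-saturated, stable Lie ring has an infinite definable abelian subring (Theorem~\ref{t:abelian}).
\end{abstract}

\section{Introduction}

The Lie ring version of the Cherlin--Zilber conjecture \cite{DT1} predicts that an infinite simple Lie ring of finite Morley rank and large characteristic is a Lie algebra over an algebraically closed field. As with groups, the first difficulty is to find a field at all. In characteristic $p>3$, Rosengarten \cite{Ros} treated Morley rank at most $3$, and Deloro and Tindzogho Ntsiri \cite{DT1} rank $4$. In \cite{DT2} they obtain a field from an irreducible action with an infinite abelian ideal, and ask what happens in theories that allow definable field derivations. Invitti \cite{Inv} has carried much of this work over to finite-dimensional theories. All of it relies on a finite dimension function. Under stability alone, Zamour \cite{Zam} has results on the nilpotent radical and on definable envelopes.

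This paper answers two questions for all stable Lie rings.
\begin{enumerate}
\item
Must an infinite simple Lie ring interpret an infinite field? It must, and so must every Lie ring that is not virtually soluble (\S~\ref{S:field}). For groups the latter statement is open in finite Morley rank, where it is the problem of bad groups. It is false for stable groups, since non-abelian free groups are stable \cite{Sel} and interpret no infinite field \cite{Skl}.
\item
Does Reineke's theorem \cite{Rei} on abelian subgroups have an analogue? It does (\S~\ref{S:abelian}). The closest earlier results are the commutativity of connected Lie rings of Morley rank $1$ \cite{Ros} or of dimension $1$ \cite{Inv}, in characteristic $>3$. To our knowledge the question is open for stable groups.
\end{enumerate}

Two mechanisms replace the rank. If $\ad_z$ is not surjective, then on a suitable quotient it lies in a definable associative ring (\S~\ref{s:ring}). If $\ad_x$ is surjective, then its $p$-power iterates are inner on the generalised kernel of $\ad_x$, modulo connected components (\S~\ref{s:powers}).

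\subsection{The results at a glance}

\begin{announced}{Theorem~\ref{t:field} (\S~\ref{s:main})}
Let $\fg$ be a stable Lie ring. Then either $\fg$ has a definable soluble ideal of finite index, or $(\fg;+,[\cdot,\cdot])$ interprets an infinite field.
\end{announced}

\begin{announced}{Corollary~\ref{c:simple} (\S~\ref{s:corollaries})}
Every infinite simple stable Lie ring interprets an infinite field. If the Lie ring is superstable, for instance of finite Morley rank, the field is algebraically closed.
\end{announced}

\begin{announced}{Corollary~\ref{c:tame} (\S~\ref{s:corollaries})}
A stable Lie ring has a definable soluble ideal of finite index if it is pseudofinite, or if its theory fails to be $n$-ample for some $n$. The latter case includes CM-trivial theories.
\end{announced}

\begin{announced}{Theorem~\ref{t:abelian} (\S~\ref{S:abelian})}
Every infinite, $\aleph_0$-saturated, stable Lie ring has an infinite definable abelian subring.
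\end{announced}

\subsection{Conventions and notation}

\begin{itemize}
\item
We work in a monster model of a stable theory $T$. Definable sets may use parameters and imaginaries. Type-definable groups are always subgroups of definable groups.
\item
As in \cite{DT2}, the symbols $\leq$, $\sqsubseteq$, $\trianglelefteq$ denote subgroups, subrings and ideals. The derived subring of $\fh$ is $\fh'$.
\item
A set of endomorphisms acts \emph{nilpotently} if, for some $n$, every product of $n$ of them is zero.
\item
We use the following standard facts about stable groups \cite[Chapters~1 and~5]{Poi}.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1}
Chains of intersections of uniformly definable subgroups have bounded length. The same then holds for their traces on any subgroup. In particular every such intersection is a finite subintersection, and centralisers are definable.
\item\label{S2}
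A type-definable subgroup is an intersection of definable subgroups. Any intersection of definable subgroups is the intersection of at most $|T|$ of them. So any subset lies in a smallest type-definable subgroup, its \emph{hull}.
\item\label{S3}
The connected component $G^\circ$ of a type-definable group $G$ is its smallest type-definable subgroup of bounded index. It is trivial exactly when $G$ is finite. A definable homomorphism maps $G^\circ$ onto the connected component of the image of $G$.
\item\label{S4}
A connected group defined over a small model $\cM$ has a unique generic type over $\cM$. If $g$ is generic over $\cM$ and an element $a$ of the group, then so is $a+g$.
\end{enumerate}
\item
A subring of a definable Lie ring is \emph{closed} if it is an intersection of definable subrings. Given a closed $\fl\sqsubseteq\fg$, to \emph{shrink} $\fg$ is to replace it by a definable subring containing $\fl$. By compactness, $\fg$ can be shrunk into any definable set containing $\fl$.
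\item
A type-definable Lie ring $\fh$ is \emph{virtually soluble} if its ideal $\fh^\circ$ is soluble.
\item
In characteristic $p$, a \emph{special} polynomial is one of the form $(X^q-X)^r=X^{qr}-X^r$, where $q>1$ and $r$ are powers of $p$.
\end{itemize}

\section{Tools}

Throughout this section $\fg$ is a definable Lie ring.

\subsection{Envelopes and closed subrings}

\begin{notation}
For a definable subgroup $H\leq\fg$, let $\fg_H=\{u\in\fg:[u,\fg]\leq H\}$.
\end{notation}

By \ref{S1}, $\fg_H$ is definable, and it has finite index if $H$ does. It is a subring because $[[u,u'],v]=[u,[u',v]]-[u',[u,v]]$. Hence $H\cap\fg_H$ is a subring too. Whenever $\fg$ is shrunk, $H$ is replaced by its intersection with the new $\fg$.

Soluble envelopes are known \cite[Proposition~5.1]{Zam}; we include the short argument.

\begin{lemma}\label{l:envelope}\leavevmode
\begin{enumerate}[(i)]
\item
A soluble subring $\fh\sqsubseteq\fg$ lies in a definable soluble subring of the same derived length, normalised by $N_\fg(\fh)$.
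\item
If the intersection of a downward directed family of type-definable subrings is virtually soluble, then so is some member of the family.
\item
If $\fl$ is closed, then so is $\fl^\circ$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\fa$ be the last non-zero term of the derived series of $\fh$. Then $\hat\fa=Z(C_\fg(\fa))$ is definable and abelian, contains $\fa$, and is normalised by $N_\fg(\fh)$. Use induction in $N_\fg(\hat\fa)/\hat\fa$.

(ii) By (i), the intersection is covered by finitely many cosets of a definable soluble subring $\fs$. By \ref{S2} and compactness, so is some member. Its connected component lies in $\fs$.

(iii) Let $H\geq\fl^\circ$ be a definable subgroup. Shrink $\fg$ so that $H$ has finite index in it. Then $H\cap\fg_H$ is a definable subring of finite index, so it lies between $\fl^\circ$ and $H$. Conclude by \ref{S2}.
\end{proof}

\subsection{A definable ring containing $\ad_z$}\label{s:ring}

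The coding of endomorphisms below is Myasnikov's method for rings of scalars of bilinear maps \cite{Mya}. Kharlampovich and Myasnikov compute modulo the image of an inner derivation when they interpret polynomial rings in free Lie algebras \cite{KM}. The structure of stable commutative rings goes back to Cherlin and Reineke \cite{CR}.

\begin{lemma}\label{l:ring}
Let $H\leq\fg$ be definable, $z\in\fg_H$, and $V=\fg/\fg_H$. Let $\zeta$ be the endomorphism of $V$ induced by $\ad_z$.
\begin{enumerate}[(i)]
\item
For some $n\geq1$ one has $V=\ker\zeta^n\oplus\zeta^nV$.
\item
If no infinite field is definable, then $V$ has finite exponent.
\item
If no infinite field is definable and $\fg$ has prime exponent $p$, then $f(\ad_z)\fg\leq\fg_H$ for some special polynomial $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
The bracket induces a non-degenerate, alternating, biadditive map $\beta\colon V\times V\to\fg/H$. Let $\Lambda$ be the ring of those $P\in\End(V)$ for which there is $P^*\in\End(V)$ with
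\[\beta(Pu,v)=\beta(u,P^*v)\qquad\text{for all }u,v\in V.\]
Such a $P^*$ is unique. Since $[[z,u],v]+[u,[z,v]]=[z,[u,v]]\in H$, we have $\zeta\in\Lambda$, with $\zeta^*=-\zeta$.

By \ref{S1} there are $v_1,\dots,v_m$ such that $u\mapsto(\beta(u,v_i))_i$ is injective. The equations
\[\beta(Pu,v_i)=\beta(u,P^*v_i),\qquad\beta(v_i,P^*u)=\beta(Pv_i,u)\]
therefore define $P$ and $P^*$ uniformly from the tuple $(Pv_i,P^*v_i)_i\in V^{2m}$. Whether a given tuple arises in this way is a first-order condition. So $\Lambda$ is a definable ring acting definably on $V$.

Let $R$ be the centre of the centraliser of $\zeta$ in $\Lambda$. It is a definable, commutative, unital ring containing $\zeta$. Principal ideals of $R$ are uniformly definable. Hence for each $a\in R$ the chain $a^nR$ stabilises, and its limit is $eR$ for an idempotent $e$. Taking $a=\zeta$ gives (i).

For the same reason there is no infinite chain of idempotents, so $R$ has only finitely many. Thus $R$ is a finite product of rings in which every element is invertible or nilpotent. Their residue fields are definable. If they are all finite, then some positive integer is nilpotent in $R$, which gives (ii). In characteristic $p$, moreover, $\zeta^q-\zeta$ is nilpotent for some power $q>1$ of $p$, which gives (iii).
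\end{proof}

\subsection{Connected families of commuting endomorphisms}

\begin{lemma}\label{l:commuting}
Let a connected type-definable abelian group $M$ act definably and biadditively on a definable abelian group $A$, by commuting endomorphisms. Let $B\leq A$ be type-definable and $M$-invariant. Let $y\in M$ be generic over a small model $\cM$ over which these data are defined.
\begin{enumerate}[(i)]
\item
There is $n$ such that $m_1\cdots m_nA\leq yA$ for all $m_1,\dots,m_n\in M$.
\item
If $A$ has exponent $p$ and $f(y)B=0$ for a special $f$, then $M$ acts nilpotently on $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $y_1,y_2,\dots$ be independent generics over $\cM$. By \ref{S1} there is $n$ with $\bigcap_{i\leq n}y_iA\leq y_{n+1}A$. By commutativity $y_1\cdots y_nA\leq y_{n+1}A$, and this holds for every tuple of $n+1$ independent generics. Now take $g_1,\dots,g_n$ independent and generic over $\cM,y,m_1,\dots,m_n$. Write $m_i=(g_i+m_i)-g_i$ and expand $m_1\cdots m_n$. Each resulting term maps $A$ into $yA$.

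(ii) We compute in $\End(B)$. Let $f=(X^q-X)^r$. The map $m\mapsto f(m)$ is additive and vanishes on generics, so it vanishes on $M$. Hence the maps $s_m=m^r$ satisfy $s_m^q=s_m$.

The kernels and images of the idempotents $s_m^{q-1}$ are traces on $B$ of uniformly definable subgroups, namely kernels of $s_m^{q-1}$ and $1-s_m^{q-1}$ in $A$. By \ref{S1} these idempotents generate a finite Boolean algebra. So $B$ is a finite direct sum of invariant subgroups, on each of which every $s_m$ is zero or invertible. On a non-zero summand, the additive group $\{s_m:m\in M\}$ embeds in a residue field of the unital ring it generates. Its image consists of roots of $X^q-X$, so it is finite. Thus $m\mapsto s_m$ has finite image, and connectedness gives $m^r=0$ for all $m$.

By \ref{S1}, the common kernel of $M$ in $B$ is that of finitely many elements $m_1,\dots,m_k$. In the commutative ring generated by $M$, let $I$ be the ideal generated by $m_1,\dots,m_k$, and $J$ the ideal generated by $M$. We claim that $I^ju=0$ implies $J^ju=0$, for $u\in B$. Indeed $I^{j-1}u$ is killed by $I$, hence by $J$. So $I^{j-1}Ju=0$, and induction applies to the elements of $Ju$. As $I$ is nilpotent, so is $J$.
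\end{proof}

\begin{notation}
For $\fn\sqsubseteq\fg$, the \emph{$\fn$-flag} is given by $F_j=0$ for $j\leq0$ and $F_{j+1}=\{u\in\fg:[\fn,u]\leq F_j\}$ for $j\geq0$.
\end{notation}

The $F_j$ form an ascending chain of definable subgroups, invariant under $N_\fg(\fn)$.

\begin{lemma}\label{l:nil}
Suppose that $\fg$ has exponent $p$. Let $\fn\trianglelefteq\fm\sqsubseteq\fl\sqsubseteq\fg$ be type-definable, with $\fm$ connected and $\fm'\leq\fn$. Suppose that $\fn$ acts nilpotently on $\fl$, and that $f(\ad_y)\fl=0$ for a special $f$ and a generic $y\in\fm$. Then $\fm$ acts nilpotently on $\fl$.
\end{lemma}
\begin{proof}
Some term of the $\fn$-flag contains $\fl$, and $\fm$ acts by commuting endomorphisms on each $A=F_{j+1}/F_j$. Apply Lemma~\ref{l:commuting}(ii), with $B$ the image of $\fl\cap F_{j+1}$.
\end{proof}

\subsection{Surjective inner derivations and $p$-th powers}\label{s:powers}

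Here $\fg$ has prime exponent $p$. The $p$-th power of a derivation is a derivation. By Jacobson's formulas \cite[\S~V.7]{Jac}, for $a,b\in\End(\fg)$ one has $[a^p,b]=\ad_a^p(b)$, and $(a+b)^p-a^p-b^p$ lies in the derived subring of the Lie ring generated by $a$ and $b$.

\begin{notation}
For a Lie ring $D$ of derivations of $\fg$, let
\[D^{[0]}=D,\qquad D^{[k+1]}=\{a^p+b:a,b\in D^{[k]}\}.\]
\end{notation}

By those formulas, $D^{[k]}$ is a Lie ring of derivations with derived subring $D'$, and $a\mapsto a^p$ induces a surjective additive map $D\to D^{[1]}/D$. If $D=\ad\fh$ with $\fh$ definable, then $D^{[k]}$ is a uniformly definable family of maps, hence a definable group. If $\fh$ is type-definable, then so is $D^{[k]}$. If $\fh$ is also connected, then so is $D^{[1]}$.

\begin{notation}
For a type-definable $\fh\sqsubseteq\fg$ and $x\in\fh$, let
\[E_n=E_n(\fh,x)=\fh\cap\ker\ad_x^n,\qquad E=\bigcup_nE_n,\qquad E^\circ=\bigcup_nE_n^\circ.\]
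A \emph{chain} for $x$ is a sequence with $x_0=x$ and $[x,x_{j+1}]=x_j$ for all $j\geq0$.
\end{notation}

If $n$ is a power of $p$, then $E_n$ is a subring and $E_n^\circ\trianglelefteq E_n$. A definable derivation that preserves $\fh$ and kills $x$ commutes with $\ad_x$, so it preserves every $E_n$ and every $E_n^\circ$. If $[x,\fh]=\fh$, then $x$ has a chain in $\fh$.

\begin{lemma}\label{l:engel}\leavevmode
\begin{enumerate}[(i)]
\item
A connected type-definable additive group of derivations that preserve $\fh$ and kill $x$ maps $E$ into $E^\circ$.
\item
If $x\neq0$ has a chain $(x_j)$, then $x$ lies in no soluble ideal of a subring containing $x$ and $x_2$.
\item
If $x$ has a chain in $\fh$ and $x\notin E_2^\circ$, then $x\notin E^\circ$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $u\in E_n$, the map $\delta\mapsto\delta(u)$ is a definable homomorphism into $E_n$.

(ii) If $x$ lies in an ideal $I$, then $x_1=[x,x_2]\in I$, so $x=[x,x_1]\in I'$. Iterate.

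(iii) Suppose $x\in E_n^\circ$, with $n\geq2$ a power of $p$. As $x_{n-1}\in E_n$, we get $x_{n-2}=[x,x_{n-1}]\in E_n^\circ$. Applying $\ad_x^{n-2}\colon E_n\to E_2$ gives $x\in E_2^\circ$.
\end{proof}

\begin{lemma}\label{l:inner}
Suppose that $\fh$ is connected and $[x,\fh]=\fh$.
\begin{enumerate}[(i)]
\item
For every non-zero $g\in\mathbb F_p[X]$ one has $g(\ad_x)E=E$.
\item
For every $k\geq0$ there is $v_k\in C_\fh(x)$ such that $\ad_{v_k}$ and $\ad_x^{p^k}$ agree on $E/E^\circ$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) On $E$ the map $\ad_x$ is surjective and locally nilpotent. So $g(\ad_x)$ is a power of $\ad_x$ times an automorphism.

(ii) The group $P=(\ad\fh)^{[1]}$ is connected and preserves $\fh$. Let $P_x=\{\delta\in P:\delta(x)=0\}$. For $\delta\in P$ there is $u\in\fh$ with $\delta(x)=[u,x]$, so $P=\ad\fh+P_x$. Then $\ad\fh+P_x^\circ$ has bounded index in $P$, and therefore
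\[P=\ad\fh+P_x^\circ.\]
Put $v_0=x$. Given $v_k$, write $\ad_{v_k}^p=\ad_{v_{k+1}}+\delta$ with $v_{k+1}\in\fh$ and $\delta\in P_x^\circ$. Evaluating at $x$ shows that $v_{k+1}\in C_\fh(x)$. By Lemma~\ref{l:engel}(i), $\delta$ vanishes on $E/E^\circ$.
\end{proof}

\section{Finding a field}\label{S:field}

\subsection{The field theorem}\label{s:main}

\begin{theorem}\label{t:field}
Let $\fg$ be a stable Lie ring. Then either $\fg$ has a definable soluble ideal of finite index, or $(\fg;+,[\cdot,\cdot])$ interprets an infinite field.
\end{theorem}

\begin{proof}
Let $T$ be the theory of the pure Lie ring. Both alternatives descend from the monster model to any model. Indeed, if the monster is virtually soluble, then by Lemma~\ref{l:envelope}(i) it has a largest soluble ideal. This ideal is definable, of finite index and invariant, so it is definable without parameters. Also, pseudofinite fields are unstable \cite{Dur}, so the finite members of a definable family of fields have bounded size. Having an infinite member is therefore a first-order property of the family.

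So suppose, for a contradiction, that $\fg$ is not virtually soluble and that no infinite field is definable in the monster model.

\begin{definition}
A \emph{critical} ring is a closed subring $\fl$ of a definable Lie ring of prime exponent, such that $\fl$ is not virtually soluble but all its proper closed subrings are. An ideal of $\fl$ is \emph{admissible} if it has the form $\fl\cap\fs$, where $\fs$ is a definable soluble subring normalised by $\fl$.
\end{definition}

\begin{step}[reductions]\label{st:reductions}\leavevmode
\begin{enumerate}[(i)]
\item
Critical rings exist, and they are connected.
\item
Every soluble ideal of a critical ring $\fl$ lies in an admissible ideal. If $S$ is admissible, then $\fl/S$ is critical.
\end{enumerate}
\end{step}
\begin{proof}
(i) By Lemma~\ref{l:ring}(ii) with $H=0$ and $z=0$, the ring $\fg/Z(\fg)$ has finite exponent. One of its primary components $\fg_p$ is not virtually soluble. The ideal $p\fg_p$ is nilpotent, so $\fg_p/p\fg_p$ is not virtually soluble either. It has a critical subring by Lemma~\ref{l:envelope}(ii) and Zorn's lemma. Connectedness follows from Lemma~\ref{l:envelope}(iii).

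(ii) The first claim follows from Lemma~\ref{l:envelope}(i). Let $S=\fl\cap\fs$, and view $\fl/S$ inside $N(\fs)/\fs$. By compactness it is the intersection of the images of the definable subrings between $\fl$ and $N(\fs)$, so it is closed. It is connected and not soluble. Its proper closed subrings are images of proper closed subrings of $\fl$.
\end{proof}

From now on $\fl$ is any critical ring and $\fg$ is its ambient definable ring, of exponent $p$. Each step applies to all critical rings, and so to admissible quotients of $\fl$.

\begin{step}[ideals]\label{st:ideals}\leavevmode
\begin{enumerate}[(i)]
\item
A type-definable ideal of $\fl$ that lies in a proper closed subring is soluble.
\item
No proper closed subring contains $\fl'$. The centre $Z(\fl)$ is admissible, and $\fl/Z(\fl)$ is centreless.
\item
For each $d$ there is an admissible ideal $R_d$ containing all soluble ideals of derived length at most $d$.
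\end{enumerate}
\end{step}
\begin{proof}
(i) Let $I$ be such an ideal. Then $I^\circ$ is a soluble ideal of $\fl$, so it lies in an admissible ideal $S$. The image of $I$ in the connected ring $\fl/S$ is a finite ideal, hence central.

(ii) A proper closed subring containing $\fl'$ would be an ideal, soluble by (i), and $\fl$ would be soluble. The centre is admissible because $Z(\fl)=\fl\cap Z(C_\fg(Z(\fl)))$. If $z\in\fl$ satisfies $[z,\fl]\leq Z(\fl)$, then $C_\fl(z)$ contains $\fl'$, so $z\in Z(\fl)$.

(iii) We first show that the sum $\ff$ of all abelian ideals is soluble. By (ii) we may assume $Z(\fl)=0$, and also $\ff\neq0$. By \ref{S1}, $C_\fl(\ff)=C_\fl(\ff_0)$ for a non-zero finite sum $\ff_0$ of abelian ideals. Since $\ff_0$ is nilpotent, this centraliser is non-zero. So $C_\fl(C_\fl(\ff))$ is a proper closed ideal containing $\ff$, and (i) applies.

This gives $R_1$. An ideal of derived length at most $d+1$ has abelian image in $\fl/R_d$. So the case $d=1$, applied to $\fl/R_d$, yields $R_{d+1}$.
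\end{proof}

\begin{step}[non-surjective elements]\label{st:algebraic}
If $z\in\fl$ and $[z,\fl]\neq\fl$, then $f(\ad_z)\fl\leq R_d$ for some special $f$ and some $d$.
\end{step}
\begin{proof}
By \ref{S2} there is a definable subgroup $H$ containing $[z,\fl]$ but not $\fl$. Shrink $\fg$ so that $z\in\fg_H$, and let $\fp=\fl\cap\fg_H$. This closed subring is proper. Otherwise $\fl\cap H\cap\fg_H$ would be a proper closed subring containing $\fl'$.

By Lemma~\ref{l:ring}(iii) there is a special $f_0$ such that the derivation $\varepsilon=f_0(\ad_z)$ maps $\fl$ into $\fp$. Consider the usual filtration attached to a subring:
\[\fp_{-1}=\fl,\qquad\fp_0=\fp,\qquad\fp_{j+1}=\{u\in\fp_j:[u,\fl]\leq\fp_j\}\quad(j\geq0).\]
Its terms are type-definable, and $[\fp,\fp_j]\leq\fp_j$ by induction and the Jacobi identity.

We claim that $\varepsilon\fp_{j-1}\leq\fp_j$ for all $j\geq0$. This holds for $j=0$. Assume it for $j$, and let $u\in\fp_j$ and $v\in\fl$. Then $\varepsilon u\in\fp_j$ and
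\[[\varepsilon u,v]=\varepsilon[u,v]-[u,\varepsilon v]\in\varepsilon\fp_{j-1}+[\fp_j,\fp]\leq\fp_j.\]
So $\varepsilon u\in\fp_{j+1}$, as claimed.

Now $\bigcap_j\fp_j$ is an ideal of $\fl$, soluble by Step~\ref{st:ideals}(i). It lies in some $R_d$, which is relatively definable. By compactness some $\fp_j$ lies in $R_d$. Take $f=f_0^{p^e}$ with $p^e>j$.
\end{proof}

\begin{step}[soluble subrings]\label{st:soluble}
Let $\fm\sqsubseteq\fl$ be type-definable, connected and soluble. Then $\fm$ acts nilpotently on $\fl/S$ for some admissible $S$.
\end{step}
\begin{proof}
We use induction on the derived length of $\fm$, the case $\fm=0$ being trivial. Let $\fn$ be the hull of $\fm'$. It is an ideal of $\fm$. It is connected because each $[m,\fm]$ is connected, and it has smaller derived length than $\fm$ by Lemma~\ref{l:envelope}(i). After factoring out an admissible ideal, we may assume that $\fn$ acts nilpotently on $\fl$. After shrinking $\fg$, we may assume that it acts nilpotently on $\fg$.

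Fix a small model $\cM$ over which $\fm$, $\fn$ and all the $R_d$ are defined, together with a directed family of definable subrings of $\fg$ with intersection $\fl$. Let $y\in\fm$ be generic over $\cM$.

It is enough to prove $[y,\fl]\neq\fl$. For then Step~\ref{st:algebraic} gives $f(\ad_y)\fl\leq R_d$, and Lemma~\ref{l:nil} applies in $\fl/R_d$. So suppose $[y,\fl]=\fl$, and let $(y_j)$ be a chain for $y$ in $\fl$.

\smallskip
\emph{Passing to a definable ring.}
The closed subring $E_{p^2}(\fl,y)$ is proper, hence virtually soluble. By Lemma~\ref{l:envelope}(ii) we may shrink $\fg$, within the fixed family, so that $E_{p^2}(\fg,y)$ is virtually soluble. For the rest of this step, $E_n$, $E$ and $E^\circ$ refer to $(\fg,y)$. Since $y_2\in E_{p^2}$, Lemma~\ref{l:engel}(ii) gives $y\notin E_{p^2}^\circ$. Lemma~\ref{l:engel}(iii) then gives $y\notin E^\circ$. As $\ad_y^n(y_n)=y$ for every $n$,
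\begin{equation}\label{e:notnil}
\ad_y\text{ is not nilpotent on }E/E^\circ.
\end{equation}

Let $(F_j)$ be the $\fn$-flag of $\fg$, with $F_\ell=\fg$. Put
\[\fu_i=\{a\in\fg:[a,F_j]\leq F_{j-i}\text{ for all }j\}\quad(1\leq i\leq\ell),\qquad\fu_{\ell+1}=0.\]
These groups are definable over $\cM$ and are $\fm$-invariant. We have $\fn\leq\fu_1$, $\fu_\ell=Z(\fg)$ and $[\fu_1,\fu_i]\leq\fu_{i+1}$. So $\fm$ acts by commuting endomorphisms on each definable group $A_i=\fu_i/\fu_{i+1}$. By Lemma~\ref{l:commuting}(i) there is $r=p^e>1$ such that
\begin{equation}\label{e:divide}
\ad_m^{r-1}A_i\leq\ad_yA_i\qquad\text{for all }m\in\fm\text{ and all }i.
\end{equation}

\smallskip
\emph{Correcting $p$-th powers so that they kill $y$.}
Let $\Pi=\ad\fu_1$ and $D=\ad(\fm+\fu_1)$. Every element of $\Pi^{[k]}$ maps each $F_j$ into $F_{j-1}$, so it is nilpotent. It also acts as zero on each $A_i$. Since $(D^{[k]})'=D'\leq\Pi$, Jacobson's formulas give
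\[(\delta+\pi)^p\in\delta^p+\Pi^{[k+1]}\qquad(\delta\in D^{[k]},\ \pi\in\Pi^{[k]}).\]
They also show, by induction on $k$, that $m\mapsto\ad_m^{p^k}+\Pi^{[k]}$ is additive on $\fm$.

Fix $m\in\fm$. For $0\leq i\leq\ell$ we construct
\[\delta_i\in\ad_m^{r^i}+\Pi^{[ei]}\qquad\text{with}\qquad\delta_i(y)\in\fu_{i+1}.\]
Take $\delta_0=\ad_m$. Suppose $\delta_i$ is given, with $i<\ell$. It acts on $A_{i+1}$ as $\ad_m^{r^i}$ does. So by \eqref{e:divide} there is $v\in\fu_{i+1}$ with
\[\delta_i^r(y)=\delta_i^{r-1}\bigl(\delta_i(y)\bigr)\in[v,y]+\fu_{i+2}.\]
Then $\delta_{i+1}=\delta_i^r-\ad_v$ is as required. In the end $\delta_\ell(y)=0$.

\smallskip
\emph{Using connectedness.}
Let $k=e\ell$ and
\[G=\{\ad_m^{p^k}+\pi:m\in\fm,\ \pi\in\Pi^{[k]}\},\qquad G_y=\{\delta\in G:\delta(y)=0\}.\]
These are type-definable groups of derivations, and we have just shown that $G=\Pi^{[k]}+G_y$. The quotient $G/\Pi^{[k]}$ is an image of $\fm$, so it is connected. Hence $G=\Pi^{[k]}+G_y^\circ$.

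Write $\ad_y^{p^k}=\pi+\delta$ with $\pi\in\Pi^{[k]}$ and $\delta\in G_y^\circ$. Then $\pi$ kills $y$, so it acts on $E/E^\circ$. By Lemma~\ref{l:engel}(i) it agrees there with $\ad_y^{p^k}$. But $\pi$ is nilpotent, against \eqref{e:notnil}.
\end{proof}

\begin{step}[no surjective elements]\label{st:noonto}
For every $x\in\fl$ one has $[x,\fl]\neq\fl$.
\end{step}
\begin{proof}
Suppose $[x,\fl]=\fl$, and let $E_n$, $E$, $E^\circ$ refer to $(\fl,x)$. The closed subring $\fc=C_\fl(x)$ is proper, so $\fc^\circ$ is soluble. By Step~\ref{st:soluble} there are an admissible $S$ and an integer $n$ with $\ad_c^n\fl\leq S$ for all $c\in\fc^\circ$. By compactness this holds for all $c$ in some subgroup $C$ of finite index in $\fc$.

Take $v_0,v_1,\ldots\in\fc$ as in Lemma~\ref{l:inner}(ii). For some $j\neq k$ the element $v=v_j-v_k$ lies in $C$. By Lemma~\ref{l:inner}(i),
\[E=\bigl(\ad_x^{p^j}-\ad_x^{p^k}\bigr)^nE\leq\ad_v^nE+E^\circ\leq(S\cap E)+E^\circ.\]
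So $x\in(S\cap E_q)+E_q^\circ$ for some power $q\geq3$ of $p$. Now $E_q$ is a proper closed subring of $\fl$, so this sum is a soluble ideal of $E_q$. This contradicts Lemma~\ref{l:engel}(ii).
\end{proof}

\begin{step}[the contradiction]\leavevmode
\begin{enumerate}[(i)]
\item
We may assume that $Z(\fl)=0$ and that a single special $f$ satisfies $f(\ad_a)\fl=0$ for all $a\in\fl$.
\item
Then $\fl$ has a maximal connected, soluble, type-definable subring $\fb$, and $\fb$ is an ideal.
\item
This is impossible.
\end{enumerate}
\end{step}
\begin{proof}
(i) Let $x\in\fl$ be generic over a small model over which $\fl$ and all the $R_d$ are defined. By Steps~\ref{st:noonto} and~\ref{st:algebraic}, $f(\ad_x)\fl\leq R_d$ for some special $f$ and some $d$. The same then holds for every generic. Factor out $R_d$.

Let $a\in\fl$ and $n>\deg f$, and take $g_1,\dots,g_n$ independent and generic over $a$ and the model. The $n$-fold differences of $a\mapsto f(\ad_a)$ vanish:
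\[\sum_{I\subseteq\{1,\dots,n\}}(-1)^{|I|}f\bigl(\ad_{a+\sum_{i\in I}g_i}\bigr)=0.\]
Every term with $I\neq\emptyset$ kills $\fl$, so $f(\ad_a)$ does too. Finally factor out the centre, using Step~\ref{st:ideals}(ii).

(ii) Every connected, soluble, type-definable subring now acts nilpotently on $\fl$ itself. This follows from Lemma~\ref{l:nil} by induction on the derived length, taking for $\fn$ the hull of the derived subring. In particular each such subring has a non-zero centraliser in $\fl$.

By \ref{S1}, choose one whose centraliser $\fa$ in $\fl$ is minimal, and put $\fb=C_\fl(\fa)^\circ$. Since $\fa\neq0$ and $Z(\fl)=0$, the closed subring $C_\fl(\fa)$ is proper. So $\fb$ is soluble. It contains the chosen subring, so $C_\fl(\fb)=\fa$. Any connected, soluble, type-definable subring containing $\fb$ also has centraliser $\fa$, and therefore equals $\fb$. Thus $\fb$ is maximal.

Let $U_0=\fl$, and let $U_{j+1}$ be the hull of $\fb+[\fb,U_j]$. These groups are connected. If $(F_j)$ is the $\fb$-flag and $\fl\leq F_\ell$, then $U_j\leq\fb+F_{\ell-j}$, so $U_\ell=\fb$. The last $U_j$ different from $\fb$ normalises $\fb$. It therefore lies in the closed subring $\fl\cap N_\fg(C_\fg(\fb))$. By maximality of $\fb$, that subring is not virtually soluble, so it is $\fl$. Hence $\fa$ is an ideal of $\fl$, and so is $\fb$.

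(iii) Let $S\geq\fb$ be admissible, and $\bar\fl=\fl/S$. If $\fh$ is a proper closed subring of $\fl$ containing $S$, then $\fh^\circ=\fb$ by maximality. So all proper closed subrings of $\bar\fl$ are finite.

Take a non-central $x\in\bar\fl$; its centraliser is finite. Write $f=X^rg$ with $g(0)\neq0$. Then
\[\bar\fl=\ker\ad_x^r\oplus\ker g(\ad_x).\]
The first summand is finite, so it is zero by connectedness. But it contains $x$.
\end{proof}

Theorem~\ref{t:field} is proved.
\end{proof}

\subsection{Consequences}\label{s:corollaries}

\begin{corollary}\label{c:simple}
Every infinite simple stable Lie ring interprets an infinite field. If the Lie ring is superstable, for instance of finite Morley rank, the field is algebraically closed.
\end{corollary}
\begin{proof}
An infinite simple Lie ring has no soluble ideal of finite index. Infinite superstable fields are algebraically closed \cite{CS}.
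\end{proof}

\begin{corollary}\label{c:tame}
A stable Lie ring has a definable soluble ideal of finite index if it is pseudofinite, or if its theory fails to be $n$-ample for some $n$. The latter case includes CM-trivial theories.
\end{corollary}
\begin{proof}
An infinite field interpreted in a pseudofinite structure is pseudofinite, hence unstable \cite{Dur}. A stable theory that interprets an infinite field is $n$-ample for every $n$, and CM-triviality is the failure of $2$-ampleness \cite{Pil}.
\end{proof}

\begin{remarks}\leavevmode
\begin{itemize}
\item
Theorem~\ref{t:field} produces a field but not a linear structure, so it does not by itself prove the conjecture of \cite{DT1}. Under stability alone, finite-dimensionality is false. Let $K$ be a differentially closed field of characteristic $0$, with bracket $[a,b]=ab'-a'b$. This Lie ring is $\omega$-stable. For $a\neq0$ the map $\ad_a$ is surjective and not injective. So the ring is simple, and it is not a finite-dimensional Lie algebra over any field. Thus, in the situation asked about in \cite{DT2}, one still finds a field but may lose finite dimension.
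\item
The group analogue of the pseudofinite case of Corollary~\ref{c:tame} is due to Macpherson and Tent \cite{MT}, who use the classification of the finite simple groups. The proof above uses no classification of Lie algebras, and it covers characteristics $2$ and $3$.
\end{itemize}
\end{remarks}

\section{Abelian subrings}\label{S:abelian}

In this section infinite fields may be definable.

\begin{theorem}\label{t:abelian}
Every infinite, $\aleph_0$-saturated, stable Lie ring has an infinite definable abelian subring.
\end{theorem}
\begin{proof}
It is enough to find an infinite abelian subring in the monster model. By Lemma~\ref{l:envelope}(i) it lies in a definable one, and the type of the defining parameters is realised in any $\aleph_0$-saturated model. So suppose that there is none.

Every element has finite additive order, so $\fg$ has finite exponent by compactness. For some prime $p$ the ideal $\{u:pu=0\}$ is infinite, and we may assume that it is all of $\fg$. By \ref{S2}, compactness and Zorn's lemma, there is a minimal infinite closed subring $\fl$. It is connected by Lemma~\ref{l:envelope}(iii), and it is not abelian. Fix $x\in\fl\setminus Z(\fl)$. Then $C_\fl(x)$ is finite.

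We claim that $[x,\fl]=\fl$. If not, let $H$ be a definable subgroup containing $[x,\fl]$ but not $\fl$. For a definable subring $\fh$ containing $\fl$, put
\[Y_\fh=\{u\in\fg:[u,\fh]\leq H\}.\]
These groups increase as $\fh$ decreases. By \ref{S1} they equal a fixed definable group $Y$ for all small enough $\fh$. For such $\fh$ we have $\fh_{H\cap\fh}=\fh\cap Y$, so $\fl\cap Y$ and $\fl\cap Y\cap H$ are closed subrings.

If $\fl\leq Y$, then $\fl\cap H$ is a proper closed subring containing $\fl'$, and so is finite. Each $[u,\fl]$ is then finite and connected, and $\fl$ is abelian. This is not the case, so $\fl\cap Y$ is finite.

By compactness, choose $\fh$ so small that $[x,\fh]\leq H$ and that $\fh\cap Y$ and $C_\fh(x)$ are finite. Then $\ad_x$ has finite kernel on $\fh/(\fh\cap Y)$. By Lemma~\ref{l:ring}(i) its image there has finite index. Hence $H\cap\fh$ has finite index in $\fh$, and so contains the connected group $\fl$. This contradiction proves the claim.

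Now apply Lemma~\ref{l:inner} to $(\fl,x)$. Since $C_\fl(x)$ is finite, all the $E_n$ are finite, and $E^\circ=0$. For the same reason $v_j=v_k$ for some $j\neq k$. So $\ad_x^{p^j}-\ad_x^{p^k}$ is both zero and surjective on $E$. But $E$ contains $x\neq0$, a contradiction.
\end{proof}

\end{document}
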